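# Exterior products of zero-cycles by cancellation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Kerr's two nonvanishing theorems for exterior products of zero-cycles. Projection to the extreme Hodge component is multiplicative, and a product of nonzero extreme components is nonzero. Multiplication by the class of the first cycle is therefore injective on the group containing the Abel–Jacobi invariant of the second. This yields a stronger, unconditional theorem.

## 1. Known results and what is new

Put $k=\overline{\mathbb Q}$. Chow groups and cohomology have rational coefficients. The varieties $Y,Y_i$ are connected, smooth and projective over $k$. A *field* is a finitely generated extension $K\subset\mathbb C$ of $k$. A *model* of $K$ is a smooth projective $S/k$ with $k(S)=K$.

A *spread* of $Z\in CH_0(Y_K)$ is a cycle on $S\times Y$ with generic fibre $Z$. We say that $Z$ *detects $n$-forms* if its spread induces a nonzero map $\Omega^n(Y)\to\Omega^n(S)$ of global holomorphic forms.

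Section 2 recalls Lewis's filtration $\mathcal L^\bullet$, the invariants $cl^n$ and $AJ^{n-1}$, and Kerr's successive quotients $AJ^{n-1}(Z)^{tr}$ and $\overline{AJ}^{\,n-1}(Z)$. Kerr writes the last as $\overline{AJ^{n-1}(Z)^{tr}}$.

**Setting.** Let $K_1,K_2$ be fields with models $S_1,S_2$, and assume
$$\operatorname{trdeg}_k K_1K_2=\operatorname{trdeg}_kK_1+\operatorname{trdeg}_kK_2 .$$
Let
$$Z_1\in\mathcal L^aCH_0(Y_{1,K_1}),\qquad Z_2\in\mathcal L^bCH_0(Y_{2,K_2}),\qquad Z=Z_1\times Z_2 .$$

Rosenschon and Saito [RS] proved nonvanishing for the product of a degree-zero cycle on a curve, not definable over the algebraically closed ground field, with a cycle over that field having nontorsion Albanese class. Kerr [K] generalized this as follows.

**Theorem 1′ (Kerr).** *Suppose that $\operatorname{trdeg}_kK_1=a$ and $Z_1$ detects $a$-forms. Suppose that $K_2=k$, and that $Z_2$ has degree zero and nontorsion Albanese class. Then $0\ne Z\in\mathcal L^{a+1}$ and $AJ^a(Z)^{tr}\neq0$.*

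**Theorem 2′ (Kerr).** *Assume the generalized Hodge conjecture (GHC), and let $cl^a(Z_1)\ne0$.*

*(i) If $cl^b(Z_2)\neq0$, then $cl^{a+b}(Z)\ne0$.*

*(ii) If $cl^b(Z_2)=\dots=cl^{\dim Y_2}(Z_2)=0$ and $\overline{AJ}^{\,b-1}(Z_2)\ne0$, then $AJ^{a+b-1}(Z)^{tr}\neq0$.*

*In both cases $0\ne Z\in\mathcal L^{a+b}$.*

Kerr also proves (ii) without GHC when $Z_1$ detects $a$-forms, the transcendence degrees are $a$ and $b-1$, and $Z_2$ has a null-homologous spread. His proofs are the simplest I know of, although I could not search the literature.

All these statements follow from the next theorem, which assumes no conjecture.

**Main Theorem.** *In the Setting, suppose that $Z_1$ detects $a$-forms. Over every field $K\supseteq K_1K_2$ we have $Z\in\mathcal L^{a+b}$, and:*

**(A)** *$Z$ detects $(a+b)$-forms if and only if $Z_2$ detects $b$-forms.*

**(B)** *If $b\geq1$ and $cl^b(Z_2)=0$, then $cl^{a+b}(Z)=0$ and*
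$$\overline{AJ}^{\,a+b-1}(Z)\neq0\iff\overline{AJ}^{\,b-1}(Z_2)\ne0 .$$

Part (B) needs no hypothesis on $cl^i(Z_2)$ for $i>b$. It is an equivalence, and it has the same invariant on both sides, so it can be iterated.

**What is simpler.** The proof, in §3, is a formal product rule followed by linear algebra. It eliminates four parts of Kerr's argument:

- the relative dual pairs and the two-case "fundamental lemma";
- the two computations, in bases, of intersections of sums of Hodge substructures;
- the reduction to minimal transcendence degree, which uses affine Lefschetz and functoriality of coniveau;
- the modifications of spreads by means of the Hodge conjecture.

**Credit.** Multiplying a cycle class by an Abel–Jacobi class is the strategy of [RS] and [K]. The extreme Hodge component also appears in [K], in the proofs of Lemma 3(b) and the Proposition. Remark 6(ii) there notes the barred conclusion in the case of Theorem 1′. The new step is to treat this component as a multiplicative symbol and divide both source and target by the substructure it defines. The theorem then becomes the injectivity of one linear map. No lemma of [K] is used.

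## 2. Definitions

This section recalls the objects in the statements, following [L] and [K2]. Routine checks on the definitions are written out in §5.

### Hodge structures

Mixed Hodge structures (MHS) are taken graded-polarizable. Put $\Gamma H=\operatorname{Hom}(\mathbb Q,H)$ and $JH=\operatorname{Ext}^1(\mathbb Q,H)$. If $H$ is pure of weight $-1$, then $H_{\mathbb C}=F^0\oplus H_{\mathbb R}$. Hence, functorially,
$$JH=H_{\mathbb C}/(F^0+H)=H\otimes_{\mathbb Q}(\mathbb R/\mathbb Q).\tag{1}$$

Let $U$ run over the dense $k$-open subsets of a model $S$ of $K$. By [D, §3.2]:

- $H^r(U)$ has weights $\ge r$, and $F^{r+1}H^r(U)=0$;
- $W_rH^r(U)$ is the image of $H^r(S)$;
- $\Omega^r(S)$ injects into $H^r(U,\mathbb C)$.

For small $U$, the image of $H^r(S)$ is $\underline H^r(K):=H^r(S)/N^1H^r(S)$, where $N^\bullet$ is the coniveau filtration. Its $(r,0)$-part is $\Omega^r(S)$.

With $d=\dim Y$, put
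$$H_n(Y)=H^n(Y)^\vee=H^{2d-n}(Y)(d),\qquad E^r_n(K,Y)=\underline H^r(K)\otimes H_n(Y).$$
The latter is pure of weight $r-n$. The **symbol**
$$\sigma:E^r_n(K,Y)_{\mathbb C}\longrightarrow\Omega^r(S)\otimes\Omega^n(Y)^\vee$$
is the projection to type $(r,0)$ in the first factor and type $(-n,0)$ in the second.

For $E=E^{n-1}_n(K,Y)$, let $N(E)$ be the largest Hodge substructure killed by $\sigma$. Let $P\subset H_n(Y)$ be the largest Hodge substructure with no $(-n,0)$-part. Since $\sigma$ kills $\underline H^{n-1}(K)\otimes P$, there are surjections
$$E\ \twoheadrightarrow\ E^{tr}:=\underline H^{n-1}(K)\otimes\bigl(H_n(Y)/P\bigr)\ \twoheadrightarrow\ \overline E:=E/N(E).$$

### The filtration and the invariants

We use the standard formalism of absolute Hodge cohomology [B]. A smooth variety $T$ has a functorial complex $R(T)\in D^b(\mathrm{MHS})$ with cohomology $H^*(T)$, and $R(T\times T')=R(T)\otimes R(T')$. Since $\operatorname{Ext}^{i}=0$ for $i\geq2$, every complex $M$ is isomorphic to the sum of its shifted cohomology objects, and there is a natural exact sequence
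$$0\to J(H^{-1}M)\to\operatorname{Hom}(\mathbb Q,M)\to\Gamma(H^0M)\to0.\tag{2}$$

Put $C(Y)=R(Y)(d)[2d]$, so that $H^{-n}C(Y)=H_n(Y)$. For $Z\in CH_0(Y_K)$, the Deligne class of a spread restricts on $U\times Y$ to a class
$$c(Z):\mathbb Q\to R(U)\otimes C(Y).$$
We always allow $U$ to shrink, so this class depends only on $Z$. It is compatible with pullbacks and exterior products, and it refines the fundamental class and the classical Abel–Jacobi map [B], [EV, §7].

Lewis's filtration is induced by the Leray filtration of $U\times Y\to U$, which we express by truncations (cf. [S]). Thus $Z\in\mathcal L^n$ when $c(Z)$ factors through $R(U)\otimes\tau_{\le-n}C(Y)$. The factorization is unique because the truncation is a direct summand. Projecting the truncation to its top cohomology gives the leading term
$$c_n(Z):\mathbb Q\to M:=R(U)\otimes H_n(Y)[n],$$
which vanishes exactly when $Z\in\mathcal L^{n+1}$. Sequence (2) gives two invariants.

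**The class $cl^n(Z)$** is the image of $c_n(Z)$ in $\Gamma(H^n(U)\otimes H_n(Y))$. It is a Künneth component of the class of the spread, namely the induced morphism $H^n(Y)\to\underline H^n(K)$. Thus $cl^n(Z)\in\Gamma E^n_n(K,Y)$, and
$$Z\text{ detects }n\text{-forms}\iff\sigma(cl^n(Z))\ne0.\tag{3}$$

**The class $AJ^{n-1}(Z)$** is defined when $cl^n(Z)=0$. It is $c_n(Z)$, viewed in $J(H^{n-1}(U)\otimes H_n(Y))$. It comes from some $w\in JE$, where $E=E^{n-1}_n(K,Y)$, and we call $w$ a *representative*. The images of $w$ in $JE^{tr}$ and $J\overline E$ do not depend on its choice (§5(a)). They are $AJ^{n-1}(Z)^{tr}$ and $\overline{AJ}^{\,n-1}(Z)$. In particular,
$$\overline{AJ}^{\,n-1}(Z)\ne0\ \Longrightarrow\ AJ^{n-1}(Z)^{tr}\ne0\ \Longrightarrow\ Z\notin\mathcal L^{n+1}\ \Longrightarrow\ Z\neq0.\tag{4}$$

## 3. Proof of the Main Theorem

Put $Y=Y_1\times Y_2$ and $v=cl^a(Z_1)$. Choose a model $S$ of $K$ on which the inclusions $K_i\subset K$ define a morphism $f=(f_1,f_2):S\to S_1\times S_2$. Its image has function field $K_1K_2$. By the hypothesis on transcendence degrees, $f$ is dominant.

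For open sets $U_i\subset S_i$ and $U\subset f^{-1}(U_1\times U_2)$, define
$$(\alpha_1\otimes\gamma_1)\times(\alpha_2\otimes\gamma_2)=(f_1^*\alpha_1\cup f_2^*\alpha_2)\otimes(\gamma_1\times\gamma_2),$$
where $\alpha_i\in H^*(U_i)$ and $\gamma_i\in H_*(Y_i)$. This product restricts to morphisms of Hodge structures
$$E^a_a(K_1,Y_1)\otimes E^r_b(K_2,Y_2)\to E^{a+r}_{a+b}(K,Y).$$
We suppress Koszul signs, which depend only on degrees and do not affect vanishing.

**Step 1: product rule.** *We have $Z\in\mathcal L^{a+b}$ and $cl^{a+b}(Z)=v\times cl^b(Z_2)$. If $cl^b(Z_2)=0$ and $w$ represents $AJ^{b-1}(Z_2)$, then $v\times w$ represents $AJ^{a+b-1}(Z)$.*

We have $c(Z)=f^*(c(Z_1)\otimes c(Z_2))$. The complex $\tau_{\le-a}C(Y_1)\otimes\tau_{\le-b}C(Y_2)$ lies in degrees $\le-a-b$. Its map to $C(Y)$ therefore factors through $\tau_{\le-a-b}C(Y)$, and on top cohomology it is the cross product. So $Z\in\mathcal L^{a+b}$.

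Let $M_1,M_2,M$ be the targets of the leading terms of $Z_1,Z_2,Z$. The same factorization shows that $c_{a+b}(Z)=g\circ c_b(Z_2)$, where
$$g:\ M_2\xrightarrow{\,c_a(Z_1)\otimes1\,}M_1\otimes M_2\xrightarrow{\ \times\ }M .$$
On cohomology, $g$ is $x\mapsto v\times x$. Both formulas follow from the naturality of (2) with respect to $g$.

**Step 2: cancellation of symbols.** *For every $x\in E^r_b(K_2,Y_2)_{\mathbb C}$,*
$$\sigma(v\times x)=0\iff\sigma(x)=0.\tag{5}$$

Hodge types $(p,q)$ have $q\geq0$ in cohomology and $q\le0$ in homology. In either case, a product has $q=0$ only when both factors do. Hence $\sigma(v\times x)$ is the image of $\sigma(v)\otimes\sigma(x)$ under the tensor product of the maps
$$\Omega^a(S_1)\otimes\Omega^r(S_2)\to\Omega^{a+r}(S),\qquad\Omega^a(Y_1)^\vee\otimes\Omega^b(Y_2)^\vee\to\Omega^{a+b}(Y)^\vee .$$
Both maps are injective, by the Künneth formula and, for the first, the dominance of $f$. Since $\sigma(v)\ne0$ by (3), we obtain (5).

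Taking $x=cl^b(Z_2)$ and using (3) and Step 1 proves (A).

**Step 3: cancellation in Jacobians.** Since $v$ is a Hodge class,
$$\mu:\ E=E^{b-1}_b(K_2,Y_2)\longrightarrow E'=E^{a+b-1}_{a+b}(K,Y),\qquad x\mapsto v\times x,$$
is a morphism of Hodge structures of weight $-1$. By (5), the Hodge substructures $\mu(N(E))$ and $\mu^{-1}(N(E'))$ are killed by $\sigma$. Maximality gives $\mu^{-1}(N(E'))=N(E)$. Thus $\mu$ induces an injection $\overline E\hookrightarrow\overline{E'}$.

Tensoring over $\mathbb Q$ with $\mathbb R/\mathbb Q$ gives, by (1), an injection
$$J\overline E\hookrightarrow J\overline{E'}.$$
If $cl^b(Z_2)=0$, Step 1 shows that $cl^{a+b}(Z)=0$ and that this injection sends $\overline{AJ}^{\,b-1}(Z_2)$ to $\overline{AJ}^{\,a+b-1}(Z)$. This proves (B). ∎

## 4. Kerr's theorems

**Proof of Theorem 1′.** Take $b=1$, with $S_2$ a point. The leading term $c_0$ is the degree, so $Z_2\in\mathcal L^1$. Also $cl^1(Z_2)=0$, because $H^1(S_2)=0$.

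Here $E=H_1(Y_2)$. Every nonzero Hodge substructure of $E$ has a $(-1,0)$-part, so $N(E)=0$. Thus $\overline{AJ}^{\,0}(Z_2)$ is the Albanese class in $JE=\operatorname{Alb}(Y_2)(\mathbb C)\otimes\mathbb Q$, which is nonzero. Apply (B) and (4). ∎

**Proof of Theorem 2′.** GHC says that a Hodge substructure of $H^a(S_1)$ with no $(a,0)$-part lies in $N^1$. Taking preimages, we see that every nonzero Hodge substructure of $\underline H^a(K_1)$ has a nonzero $(a,0)$-part. Apply this to the image of the nonzero morphism $cl^a(Z_1):H^a(Y_1)\to\underline H^a(K_1)$. It follows that $Z_1$ detects $a$-forms.

In case (i), $Z_2$ detects $b$-forms for the same reason, and (A) and (3) give $cl^{a+b}(Z)\neq0$. In case (ii), apply (B) and (4). ∎

GHC is thus needed only in coniveau one: for $H^a(S_1)$ and, in case (i), for $H^b(S_2)$. The conclusions hold over every $K\supseteq K_1K_2$, so they persist in the limit over $K$. In particular, $Z\ne0$ in $CH_0(Y_{\mathbb C})$.

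## 5. Checks on the definitions

These facts are presupposed by Kerr's statements. We include them to make the comparison with his conventions explicit.

**(a) Representatives.** Take $U$ small and put $H=H^{n-1}(U)\otimes H_n(Y)$, so that $E=W_{-1}H$. Consider the exact sequence
$$\Gamma(H/E)\xrightarrow{\ \partial\ }JE\to JH\to J(H/E).$$
The last group is zero. Indeed, in an extension of $\mathbb Q$ by $H/E$, the subobject $W_0$ is pure and polarizable, so its surjection onto $\mathbb Q$ splits. Hence representatives exist.

An element of $\Gamma(H/E)$ is a morphism $(\operatorname{Gr}^W_nH^{n-1}(U))^\vee\to H_n(Y)$. Since $F^nH^{n-1}(U)=0$, its image has no $(-n,0)$-part and so lies in $P$. By naturality, the image of $\partial$ comes from $J(\underline H^{n-1}(K)\otimes P)$ and dies in $JE^{tr}$. Hence $AJ^{tr}$ and $\overline{AJ}$ are independent of the representative.

Allowing nonpolarizable MHS only enlarges the groups $J$ in (2). It does not change the filtration on cycles or their invariants.

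**(b) Kerr's quotient.** After a Tate twist, Kerr defines $\overline{AJ}^{\,n-1}$ by dividing $H^{n-1}(S)\otimes H_n(Y)$ by the largest Hodge substructure $SF_h$ contained in
$$SF=F^1\otimes F^{1-n}+\overline{F^1}\otimes\overline{F^{1-n}},$$
where these bars denote complex conjugation.

Index the summands $H^{p,n-1-p}(S)\otimes H_n(Y)^{-q,q-n}$ by $0\le p\le n-1$ and $0\le q\le n$. The first term of $SF$ consists of those with $p\ge1$ and $q\le n-1$. The second consists of those with $p\le n-2$ and $q\ge1$. Exactly the indices $(n-1,n)$ and $(0,0)$ are omitted. These give the symbol summand and its conjugate.

A rational subspace therefore lies in $SF$ exactly when its symbol vanishes. So $SF_h$ is the preimage of $N(E)$, and Kerr's quotient is $\overline E$.

**(c) Change of field.** Kerr also regards the invariants in the direct limit over all fields. This does not change the hypotheses.

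Let $K\subset K'$, and let $U'$ be a small open subset of a model of $K'$. A closed point of the generic fibre of $U'\to S$ spreads to a subvariety $T\subset U'$ that is finite étale over some $U\subset S$. The normalized trace is a left inverse of $R(U)\to R(T)$. So a class whose pullback vanishes on $U'$ already vanishes on $U$.

Membership in $\mathcal L^n$ and vanishing of $cl^n$ are therefore independent of the field. So is vanishing of $\overline{AJ}$, by (B) with $K_1=k$, $a=0$, $Y_1=\operatorname{Spec}k$ and $Z_1=[Y_1]$.
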